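\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title{Primeness and zero divisors in double Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every double Ore extension of a prime algebra is prime, and that double Ore extensions preserve the classes of semiprime left Goldie algebras and of left Ore domains. In contrast, over every field we construct a finitely presented graded domain that has a double Ore extension with nonzero nilpotent elements. For extensions defined by a Hopf algebra coacting linearly on a polynomial ring, we show that all domains are preserved exactly when the twisting matrix can be made triangular. These results answer questions of Zhang and Zhang and of Carvalho, Lopes and Matczuk.
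\end{abstract}
\maketitle

\section*{Introduction}
Zhang and Zhang \cite{ZZ1} introduced double Ore extensions in order to construct Artin--Schelter regular algebras. Such an extension $B$ adjoins two variables to an algebra $A$, and they move past $A$ by means of a homomorphism
\[
\sigma:A\to M_2(A).
\]
Since $\sigma$ mixes the variables, arguments with leading coefficients break down. Which ring-theoretic properties pass from $A$ to $B$ is the subject of the questions in \cite[\S4]{ZZ1}.

The known general answers assume that $\sigma$ is triangular and that $B$ is an iterated Ore extension. In that case Carvalho, Lopes and Matczuk showed that being a domain, being prime and being semiprime Goldie all pass to $B$ \cite[Corollary 2.5]{CLM}. They also observed that semiprimeness alone does not pass, and recorded the case of a semiprime noetherian algebra $A$ as an open problem \cite[\S2]{CLM}. L\"u, Wang and Zhuang \cite{LWZ} turned triangularity into a method. They constructed $\sigma$ on a Poisson enveloping algebra from its universal property, and derived the ring-theoretic properties of the extension from the triangular shape of $\sigma$. We settle the questions on prime rings, semiprime Goldie rings and domains with no hypothesis on $\sigma$.

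\begin{theorem}\label{Thm:1}
Let $B$ be a double Ore extension of an algebra $A$ over a field $\K$.
\begin{enumerate}
\item If $A$ is prime, then $B$ is prime.
\item If $A$ is semiprime left Goldie, then $B$ is semiprime left Goldie.
\item If $A$ is a left Ore domain, then $B$ is a left Ore domain.
\item The Ore condition cannot be omitted. For every $\K$ there is a finitely presented connected graded domain having a graded double Ore extension with a nonzero element of square zero.
\end{enumerate}
\end{theorem}

For part (4), we construct $\sigma$ on the universal algebra over which two linear forms have product zero, and we recover a triangular shape for $\sigma$ from the zero divisors of that algebra. This works in any number of variables and gives a converse to the triangularity argument of \cite{LWZ}. The smash products in the next statement are recalled in Subsection \ref{Hopf}; for $m=2$ they are double Ore extensions.

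\begin{theorem}\label{Thm:2}
Let $H$ be a Hopf algebra with bijective antipode, and let $R=\K[y_1,\dots,y_m]$ be an $H$-comodule algebra via $y_i\mapsto\sum_js_{ij}\otimes y_j$. The following are equivalent:
\begin{enumerate}
\item the matrix $(s_{ij})$ is conjugate under $GL_m(\K)$ to a lower triangular matrix;
\item for every $H$-module algebra $A$, the algebra $A\#R$ is an iterated Ore extension of $A$ whose twisting endomorphisms are automorphisms;
\item for every $H$-module algebra $A$ that is a domain, $A\#R$ is a domain.
\end{enumerate}
\end{theorem}

The first three parts of Theorem \ref{Thm:1} therefore need a replacement for triangularity. We show that a graded left ideal, once saturated, is free over the subalgebra generated by the two variables. Its elements of lowest degree then do the work of leading terms. Iterating the construction gives the following.

\begin{corollary}\label{Cor:1}
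Let $B$ be obtained from $A$ by finitely many double Ore extensions.
\begin{enumerate}
\item If $A$ is semiprime and left noetherian, then $B$ is semiprime and has a semisimple artinian left quotient ring.
\item If $A$ is prime left Goldie, then so is $B$.
\item If $A$ is an Artin--Schelter regular domain and all the extensions are connected graded, then $B$ is an Artin--Schelter regular domain.
\end{enumerate}
\end{corollary}

In (3), regularity includes finite Gelfand--Kirillov dimension, as in \cite{ZZ1}, but no noetherian hypothesis is made. When $A$ has dimension two and $B$ is generated in degree one, (3) was obtained by classification in \cite[Theorem 0.1]{ZZ2}. We do not address whether the noetherian property passes to $B$ in general.

Several ingredients have precedents. The elements of Lemma \ref{good} are analogues of the good polynomials of Shock \cite{Sh}. Our treatment of semisimple coefficients is modelled on the Coxeter transformation and the defect of Dlab and Ringel \cite{DR}, and on the theory of tame preprojective algebras \cite{BGL}. Over commutative schemes and division rings, closely related algebras are studied as noncommutative symmetric algebras in \cite{VdB,CN1,CN2}. Lemma \ref{noeth} is a variant of results in that literature, and we include a proof because we need it for an arbitrary semisimple base.

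\section{Preliminaries}
All algebras are over a field $\K$, and $\otimes$ means $\otimes_\K$. Modules are left modules unless stated otherwise.

\subsection{Double Ore extensions}\label{DOE}
We use \cite[Definition 1.3]{ZZ1} in the form given in \cite[\S1]{CLM}. An algebra $B$ generated by a subalgebra $A$ and elements $y_1,y_2$ is a \emph{double Ore extension} of $A$ if
\begin{enumerate}
\item[(D1)] $y_2y_1=p_{12}y_1y_2+p_{11}y_1^2+\tau_1y_1+\tau_2y_2+\tau_0$, where $p_{12}\in\K^\times$, $p_{11}\in\K$ and $\tau_i\in A$;
\item[(D2)] $y_1A+y_2A+A=Ay_1+Ay_2+A$;
\item[(D3)] the monomials $y_1^iy_2^j$ form a left $A$-basis of $B$, and the monomials $y_2^jy_1^i$ form a right $A$-basis.
\end{enumerate}
The homomorphism $\sigma$ is defined by $y_ia\in\sum_j\sigma_{ij}(a)y_j+A$. Put
\[
V=\K y_1\oplus\K y_2,\qquad
\omega=y_2\otimes y_1-p_{12}\,y_1\otimes y_2-p_{11}\,y_1\otimes y_1,\qquad
R=T(V)/(\omega).
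\]
The tensor $\omega$ has rank two. The algebra $R$ is a domain with $\dim R_n=n+1$, and its trivial left module has the resolution
\begin{equation}\label{res}
0\to R\otimes\K\omega\to R\otimes V\to R\to\K\to0.
\end{equation}
The same holds on the right.

Filter $B$ by $\F_0=A$ and $\F_n=(A+Ay_1+Ay_2)^n$. The monomials of degree at most $n$ in (D3) are bases of $\F_n$ on the respective sides. We call an $\mathbb N$-graded algebra $B$ \emph{trimmed over} $A=B_0$ if it contains $R$ as a graded subalgebra and the multiplication maps
\[
A\otimes R_n\longrightarrow B_n\longleftarrow R_n\otimes A
\]
are bijective. This notion is left-right symmetric, and $\gr B$ is trimmed for every double Ore extension $B$. Given a homogeneous basis $\{r_\alpha\}$ of $R$, an element $\sum a_\alpha r_\alpha=\sum r_\alpha a'_\alpha$ has \emph{left coefficients} $a_\alpha$ and \emph{right coefficients} $a'_\alpha$.

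We use the standard transfer from $\gr B$ to $B$ \cite[\S1.6]{MR}. To show that $B$ is prime, semiprime, left noetherian or a domain, it is enough to verify the defining condition for graded ideals, graded left ideals or homogeneous elements of $\gr B$.

\subsection{Koszul homology}\label{Koszul}
Let $B$ be trimmed over $A$. Set $E=B_1$ and $\Lambda=\ker(E\otimes_AE\to B_2)$. The tensors $y_i\otimes y_j$ form a basis of $E\otimes_AE$ on either side, so $\Lambda$ is free on $\omega$ on either side. Hence $\omega a=\nu(a)\omega$ for an automorphism $\nu$ of $A$.

For a graded $B$-module $M$, consider the complex of $A$-modules
\begin{equation}\label{kos}
0\to\Lambda\otimes_AM_{n-1}\to E\otimes_AM_n\to M_{n+1}\to0.
\end{equation}
We denote its homology, from left to right, by $T_2(M)_{n+1}$, $T_1(M)_{n+1}$ and $T_0(M)_{n+1}$. As a complex of vector spaces it is $\K\omega\otimes M_{n-1}\to V\otimes M_n\to M_{n+1}$. Thus $T_i(M)=\Tor_i^R(\K,M)$, which gives the following facts.
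\begin{enumerate}
\item[(K1)] $T_2(M)=0$ if and only if no nonzero element of $M$ is killed by $V$. We then call $M$ \emph{torsion-free}.
\item[(K2)] If $M$ is bounded below and $T_1(M)=0$, then $R\otimes W\to M$ is bijective for every graded subspace $W\subseteq M$ mapping isomorphically onto $T_0(M)$.
\item[(K3)] For an $A$-module $Y$, the module $B\otimes_AY=R\otimes Y$ has $T_0=Y$ and $T_1=T_2=0$.
\end{enumerate}

For an $A$-module $X$, let $A$ act on the left linear maps $f:E\to X$ by $(af)(e)=f(ea)$. There is an isomorphism of $A$-modules
\begin{equation}\label{dual}
\Lambda\otimes_A\Hom_A(E,X)\longrightarrow E\otimes_AX,\qquad \lambda\otimes f\mapsto(1\otimes f)(\lambda).
\end{equation}
Indeed, on the underlying vector spaces it is the map $V^*\otimes X\to V\otimes X$ given by contraction with the rank two tensor $\omega$.

\begin{lemma}\label{extend}
Let $M$ be a torsion-free graded $B$-module and let $s\in\Z$. There is a torsion-free graded module $M^*$ with $M^*_{\ge s}=M_{\ge s}$ and $T_1(M^*)_n=0$ for all $n\le s+1$.
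\end{lemma}
\begin{proof}
We may assume $M=M_{\ge s}$. Let $B$ act on $\Hom_B(B_{\ge1},M)$ through right multiplication on $B_{\ge1}$. By (K1), $M$ embeds in this module. Let $X$ be the space of homogeneous maps of degree $s-1$. For $f\in X$ and $b\in B_{\ge1}$ we have $bf=f(b)\in M$. So $M^+=X\oplus M$ is a torsion-free graded module.

Applying $B\otimes_R-$ to \eqref{res} gives a presentation
\[
B\otimes_A\Lambda\to B\otimes_AE\to B_{\ge1}\to0.
\]
Thus $X$ consists of the $f\in\Hom_A(E,M_s)$ for which $(1\otimes f)(\omega)$ maps to zero in $M_{s+1}$. By \eqref{dual}, $\Lambda\otimes_AX$ is the kernel of $E\otimes_AM_s\to M_{s+1}$. This says that $T_1(M^+)_{s+1}=0$. Now repeat the construction with $M^+$ and $s-1$, and take the union.
\end{proof}

\subsection{Extensions defined by Hopf algebras}\label{Hopf}
Let $H$, $R=\K[y_1,\dots,y_m]$ and $(s_{ij})$ be as in Theorem \ref{Thm:2}. Then $\Delta(s_{ij})=\sum_ls_{il}\otimes s_{lj}$ and $\varepsilon(s_{ij})=\delta_{ij}$. Write the coaction as $r\mapsto\sum r_{-1}\otimes r_0$.

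For an $H$-module algebra $A$, the smash product $A\#R$ is the space $A\otimes R$, with subalgebras $A$ and $R$ and the rule $ra=\sum(r_{-1}\cdot a)r_0$. In particular,
\[
y_ia=\sum_j(s_{ij}\cdot a)\,y_j.
\]
The multiplication map $R\otimes A\to A\#R$ is bijective, with inverse $ar\mapsto\sum r_0\otimes S^{-1}(r_{-1})\cdot a$. Hence, for $m=2$, the algebra $A\#R$ is a double Ore extension of $A$ with $y_2y_1=y_1y_2$ and $\sigma_{ij}(a)=s_{ij}\cdot a$.

\section{Primeness and zero divisors in double Ore extensions}
The argument has four steps. We find a substitute for leading terms, treat semisimple coefficients, localize, and then construct the universal algebra needed for Theorem \ref{Thm:2}.

The first step makes no assumption on $A$.

\begin{lemma}\label{good}
Let $B$ be trimmed over $A$, let $N$ be a nonzero graded left ideal, and put
\[
\overline N=\{b\in B: B_{\ge l}\,b\subseteq N\text{ for some }l\}.
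\]
\begin{enumerate}
\item $\overline N$ is a graded left ideal and $T_1(\overline N)=0$.
\item There are a nonzero homogeneous $w\in B$ and an integer $l\ge0$ with $B_{\ge l}\,w\subseteq N$, such that $vw=0$ implies $aw=0$ for every right coefficient $a$ of $v\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $B_{\ge l}$ is a graded ideal, $\overline N$ is a graded left ideal. If $Vb\subseteq\overline N$, then $B_{\ge l+1}b=B_{\ge l}Vb\subseteq N$ for large $l$. So $B/\overline N$ is torsion-free. The exact sequence
\[
0=T_2(B/\overline N)\to T_1(\overline N)\to T_1(B)=0
\]
proves (1).

Let $\overline N_d$ be the nonzero component of lowest degree, and take $0\ne w\in\overline N_d$. By (K2), the map $R\otimes\overline N_d\to B$ is injective. If $v=\sum r_\alpha a_\alpha$ and $vw=0$, then each $a_\alpha w$ lies in $\overline N_d$ and must therefore vanish.
\end{proof}

\begin{proposition}\label{prime}
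If $B$ is trimmed over a prime algebra $A$, then the product of two nonzero graded ideals of $B$ is nonzero.
\end{proposition}
\begin{proof}
Suppose that $IJ=0$ with $I,J$ nonzero. Choose $w$ and $l$ for $J$ as in Lemma \ref{good}. Since $B$ is a free right module over the domain $R$, the ideal $IB_{\ge l}$ contains some $v\ne0$. We have $vAw=0$, so $aAw=0$ for every right coefficient $a$ of $v$: indeed, the proof of Lemma \ref{good}(2) applies to each element of $Aw\subseteq\overline J_d$. Hence $aAc=0$ for every left coefficient $c$ of $w$. We can choose both $a$ and $c$ nonzero, a contradiction.
\end{proof}

For the second step, which ends with Proposition \ref{semiprime}, \emph{let $A$ be semisimple artinian and let $B$ be trimmed over $A$}. In this step all $B$-modules and submodules are graded, with components of finite length over $A$.

Let $K_0(A)$ be the Grothendieck group, with the classes of the simple modules as a basis. The functors $E\otimes_A-$ and $\Lambda\otimes_A-$ induce endomorphisms of $K_0(A)$, which we also write as $E$ and $\Lambda$. The latter is invertible. By \eqref{kos},
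\begin{equation}\label{euler}
[M_{n+1}]-E[M_n]+\Lambda[M_{n-1}]=\sum_{i=0}^2(-1)^i[T_i(M)_{n+1}].
\end{equation}
We call a sequence $(x_n)_{n\in\Z}$ in $K_0(A)$ a \emph{solution} if $x_{n+1}=Ex_n-\Lambda x_{n-1}$ for all $n$. Any two consecutive terms may be prescribed, and they determine the solution.

\begin{lemma}\label{period}
There is an integer $p\ge1$ such that, for every solution $x$, the sequence $(x_{n+p}-x_n)_n$ is periodic with period $p$.
\end{lemma}
\begin{proof}
Consider the automorphism $\Phi(x,x')=(x',Ex'-\Lambda x)$ of $K_0(A)^2$. For a simple module $Y$, (K3) and \eqref{euler} give
\[
\Phi^n(0,[Y])=([B_{n-1}\otimes_AY],[B_n\otimes_AY])\qquad(n\ge0),
\]
where $B_{-1}=0$. The module $B_n\otimes_AY$ is a summand of $B_n\cong A^{n+1}$. Also $\Phi(x,0)=(0,-\Lambda x)$. Hence the entries of $\Phi^n$ are $O(n)$.

So the eigenvalues of $\Phi$ are nonzero algebraic integers all of whose conjugates have modulus at most one. By Kronecker's theorem they are roots of unity. The bound $O(n)$ also shows that the Jordan blocks have size at most two. Therefore $(\Phi^p-1)^2=0$ for some $p$.
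\end{proof}

Fix such a $p$, and define the \emph{slope} of a solution to be
\[
\delta(x)=\sum_{n=1}^p(x_{n+p}-x_n).
\]
It is unchanged by a shift of the index. Suppose that $T_i(M)_n=0$ for all $i$ and all large $n$. Then $[M_n]$ agrees with a solution $x$ for large $n$. We put $\delta(M)=\delta(x)$ and let $\rho(M)$ be the sum of the coordinates of $\delta(M)$.

Both invariants are additive on short exact sequences. Each difference $x_{n+p}-x_n$ has nonnegative coordinates, because $x_{n+kp}=x_n+k(x_{n+p}-x_n)$ is the class of a module for large $k$. In particular $\rho(M)$ is a nonnegative integer, and it is zero exactly when the lengths of the $M_n$ are bounded as $n\to\infty$.

For an $A$-module $Y$ of finite length, put $r(Y)=\rho(B\otimes_AY)$. The corresponding solution has $x_{-1}=0$ and $x_{p-1}=[R_{p-1}\otimes Y]$. Consequently
\begin{equation}\label{pos}
r(Y)\ge1\qquad\text{whenever }Y\ne0.
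\end{equation}
Suppose that $M$ is bounded below and that each $T_i(M)$ has finite length. Induction on $n$ using \eqref{euler} gives $[M_n]=\sum_{i,l}(-1)^i[B_{n-l}\otimes_AT_i(M)_l]$. Therefore
\begin{equation}\label{rho}
\rho(M)=r(T_0(M))-r(T_1(M))+r(T_2(M)).
\end{equation}

\begin{lemma}\label{noeth}
Every nonzero graded left ideal $N$ of $B$ is finitely generated and has $\rho(N)>0$. If $A$ is a division ring, then $B$ has no homogeneous zero divisors.
\end{lemma}
\begin{proof}
Choose a graded $A$-submodule $W\subseteq\overline N$ mapping isomorphically onto $T_0(\overline N)$. By Lemma \ref{good} and (K2), $\overline N\cong B\otimes_AW$. Every graded submodule $W'\subseteq W$ of finite length satisfies $r(W')\le\rho(B)$. By \eqref{pos}, $W$ has finite length. So $\overline N$ is finitely generated, and its definition then gives $N_n=\overline N_n$ for large $n$. It follows that $N$ is finitely generated and that $\rho(N)=r(W)>0$.

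If $A$ is a division ring, then $r(W)=(\dim_AW)\rho(B)$, so $\rho(N)=\rho(B)$. Apply this to $N=Bv$ for a nonzero homogeneous $v$. By additivity the left annihilator of $v$ has $\rho=0$, so it is zero.
\end{proof}

Thus finitely generated modules are noetherian and have resolutions by finitely generated free modules. Their homology modules $T_i$ have finite length, so $\delta$ and $\rho$ are defined for them. We call a finitely generated module \emph{pure} if all its nonzero submodules have $\rho>0$. Pure modules are torsion-free, since an element killed by $V$ generates a submodule of finite length. By Lemma \ref{noeth}, $B$ is pure. So is its summand $B\otimes_AY$, for every simple $A$-module $Y$.

\begin{lemma}\label{pure}
Every nonzero pure module $M$ has a submodule isomorphic, up to a shift, to $(B\otimes_AY)_{\ge l}$ for some simple $A$-module $Y$ and some $l$.
\end{lemma}
\begin{proof}
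Choose $s$ with $T_1(M)_n=0$ for $n>s+1$, and let $M^*$ be given by Lemma \ref{extend}. Then $T_1(M^*)=T_2(M^*)=0$, so
\begin{equation}\label{ker}
\Lambda\otimes_AM^*_{n-1}\cong\ker(E\otimes_AM^*_n\to M^*_{n+1})\qquad(n\in\Z).
\end{equation}
In particular, every $M^*_n$ has finite length. If $M^*$ is bounded below, then $M^*\cong B\otimes_AT_0(M^*)$ by (K2), and the assertion follows.

Assume that $M^*$ is not bounded below. Since it is torsion-free, $M^*_n\ne0$ for every $n$. For $n\le s$ put
\[
c_n=r(M^*_n)-r(\Lambda\otimes_AM^*_{n-1}).
\]
The submodule $N=BM^*_n$ is torsion-free, so $N_{\ge s}$ is a nonzero submodule of $M$. Hence $\rho(N)\ge1$. We have $T_0(N)=M^*_n$ and $T_2(N)=0$, while $T_1(N)_{n+1}\cong\Lambda\otimes_AM^*_{n-1}$ by \eqref{ker}. So \eqref{rho} gives
\[
c_n\ge\rho(N)\ge1.
\]

Next apply \eqref{rho} to $M^*_{\ge n}$. Its $T_1$ is $\Lambda\otimes_AM^*_{n-1}$, concentrated in degree $n+1$, so
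\[
\rho(M)=c_n+\sum_{l>n}r(T_0(M^*)_l).
\]
By \eqref{pos}, only finitely many $T_0(M^*)_l$ are nonzero. Hence $[M^*_n]$ agrees with a solution $x$ for all $n\ll0$. Fix such an $n$. For $j\ge n$ we have
\[
x_j=[B_{j-n}\otimes_AM^*_n]-[B_{j-n-1}\otimes_A\Lambda\otimes_AM^*_{n-1}],
\]
because the two sides agree for $j=n,n+1$ and satisfy the same recurrence. The coordinates of $\delta(x)$ therefore add up to $c_n\ge1$. So some difference $x_{j+p}-x_j$ has a positive coordinate. By Lemma \ref{period}, that coordinate of $x_{j+kp}=[M^*_{j+kp}]$ is negative for $k\ll0$, which is absurd.
\end{proof}

\begin{lemma}\label{return}
A simple $A$-module $Y$ occurs in $B_n\otimes_AY$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Write $\delta_Y$ for the coordinate of $\delta$ at $[Y]$. Since $B_n\cong A^{n+1}$, we have $\delta_Y(B)>0$. Let $L$ be a graded left ideal maximal subject to $\delta_Y(B/L)>0$. Some component of $B/L$ contains a copy of $Y$, which generates a submodule $C$. By maximality, $\delta_Y((B/L)/C)=0$, so $\delta_Y(C)>0$. As $C$ is a quotient of a shift of $B\otimes_AY$, we conclude that $\delta_Y(B\otimes_AY)>0$.
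\end{proof}

\begin{lemma}\label{essential}
If a graded left ideal $J$ has nonzero intersection with every nonzero graded left ideal, then $\rho(B/J)=0$.
\end{lemma}
\begin{proof}
Suppose that $\rho(B/J)>0$. Choose $J'\supseteq J$ maximal with $\rho(J'/J)=0$. Then $M=B/J'$ is nonzero and pure. Take a nonzero submodule $C\subseteq M$ with $\rho(C)$ minimal. By Lemma \ref{pure}, we may assume that $C$ is a shift of $G_{\ge l}$, where $G=B\otimes_AY$ and $Y$ is simple. Every nonzero submodule of $C$ has $\rho$ equal to $\rho(C)=\rho(G)$.

By Lemma \ref{return}, $Y$ embeds in some $C_n$. This gives a nonzero map $G(-n)\to C$. Its kernel has $\rho=0$, and so vanishes because $G$ is pure. Since $A$ is semisimple, the embedding $Y\to M_n$ lifts to $B_n$. Thus the injection $G(-n)\to M$ lifts to $B$. The image of the lift is a nonzero graded left ideal that meets $J'$ in zero, a contradiction.
\end{proof}

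\begin{proposition}\label{semiprime}
If $B$ is trimmed over a semisimple artinian algebra $A$, then $B$ has no nonzero graded ideal of square zero.
\end{proposition}
\begin{proof}
Let $N$ be such an ideal, and let $J$ be its right annihilator, which is a graded ideal. For a nonzero graded left ideal $L$, either $L\subseteq J$ or $0\ne NL\subseteq L\cap J$. So $\rho(B/J)=0$ by Lemma \ref{essential}.

Apply the right-handed version of Lemma \ref{good} to $N$. It gives $u\ne0$ and $l$ such that $uB_{\ge l}\subseteq N$, and such that $uv=0$ implies $ua=0$ for every left coefficient $a$ of $v$. Put $J'=B_{\ge l}J$, so that $uJ'=0$. The left coefficients of the elements of $J'$ span a left ideal $I$ of $A$, and $uI=0$.

As $J$ is finitely generated, $J/J'$ has finite length. Hence $\rho(B/J')=0$, and the lengths of the modules $B_n/J'_n$ are bounded. But $B_n/J'_n$ maps onto $(A/I)^{n+1}$. Therefore $I=A$ and $u=0$, a contradiction.
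\end{proof}

The third step reduces Goldie coefficients to semisimple ones. The point that needs care is that a left localization remains free on the right.

\begin{lemma}\label{local}
Let $A$ be semiprime left Goldie, let $\mathcal C$ be its set of regular elements, and put $D=\mathcal C^{-1}A$. Let $B$ be a double Ore extension of $A$. Then $\mathcal C$ is a left Ore set of regular elements of $B$, and $\mathcal C^{-1}B$ has an $\mathbb N$-filtration whose associated graded algebra is trimmed over $D$.
\end{lemma}
\begin{proof}
By (D3), every $c\in\mathcal C$ is regular in $B$. Right multiplication by $c$ is thus an injective endomorphism of the finitely generated free $A$-module $\F_n$. Since $D$ is artinian, it becomes bijective on $D\otimes_A\F_n$. This gives the left Ore condition. It also shows that $D\otimes_A\F_n$ is stable under right multiplication by $D$. So these subspaces form an algebra filtration of $\mathcal C^{-1}B$.

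Write $G_n=\gr_nB$, and let $E$ and $\Lambda$ refer to $\gr B$. Then $\gr\mathcal C^{-1}B$ contains $R$ and has components $D\otimes_AG_n=D\otimes R_n$. It remains to prove that the natural map
\[
\mu:R_n\otimes D=G_n\otimes_AD\longrightarrow D\otimes_AG_n
\]
is bijective.

Call an $A$-module \emph{local} if every element of $\mathcal C$ acts bijectively on it. Let $X$ be local. Then $\Lambda\otimes_AX$ is local, because $\nu(\mathcal C)=\mathcal C$. The module $\Hom_A(E,X)=\Hom_D(D\otimes_AE,X)$ is also local, because $D\otimes_AE$ is a $D$-bimodule. So $E\otimes_AX$ is local by \eqref{dual}. By (K3), the sequences
\[
0\to\Lambda\otimes_AG_{n-1}\otimes_AD\to E\otimes_AG_n\otimes_AD\to G_{n+1}\otimes_AD\to0
\]
are exact. By induction, each $G_n\otimes_AD$ is local, and hence is a $D$-bimodule.

The inclusion of $G_n$ therefore extends to an $A$-bimodule map $\mu':D\otimes_AG_n\to G_n\otimes_AD$. An $A$-bimodule map between $D$-bimodules is a $D$-bimodule map. Both $\mu\mu'$ and $\mu'\mu$ fix $G_n$, so they are identity maps.
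\end{proof}

The last step concerns zero divisors. We need a criterion for a quadratic algebra to be a domain.

\begin{lemma}\label{domain}
Let $U,U'$ be vector spaces, and let $W\subseteq U\otimes U'$ be a subspace containing no nonzero tensor of the form $x\otimes x'$. Then $A=T(U\oplus U')/(W)$ is a domain.
\end{lemma}
\begin{proof}
Grade $A$ by the free monoid on letters $\mathsf u,\mathsf v$, with $U$ in degree $\mathsf u$ and $U'$ in degree $\mathsf v$. This monoid is ordered, first by length and then lexicographically. So it is enough to consider homogeneous elements.

Let $\pi:U\otimes U'\to X=(U\otimes U')/W$ be the projection. Occurrences of $\mathsf{uv}$ in a word $\mathsf w$ never overlap. Hence $A_{\mathsf w}$ is a tensor product, with a factor $X$ for each such occurrence and a factor $U$ or $U'$ for each remaining letter. The multiplication $A_{\mathsf w}\otimes A_{\mathsf w'}\to A_{\mathsf w\mathsf w'}$ is bijective unless $\mathsf w$ ends in $\mathsf u$ and $\mathsf w'$ begins with $\mathsf v$. In that case it has the form
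\[
1\otimes\pi\otimes1:(C\otimes U)\otimes(U'\otimes C')\to C\otimes X\otimes C'.
\]
Given nonzero $a\in C\otimes U$ and $a'\in U'\otimes C'$, choose linear functionals on $C$ and $C'$ that contract them to nonzero vectors $x$ and $x'$. The same functionals contract $aa'$ to $\pi(x\otimes x')\ne0$.
\end{proof}

\begin{proposition}\label{universal}
Let $H$, $R$ and $(s_{ij})$ be as in Theorem \ref{Thm:2}, with $m\ge1$. Suppose that $R_1$ has no subcomodule of codimension one. Then there is a quadratic $H$-module algebra $A$ that is a domain and for which $A\#R$ has a nonzero element of square zero. If $\dim H<\infty$, then $A$ is finitely presented.
\end{proposition}
\begin{proof}
Let $U=\bigoplus_{i=1}^mHu_i$ and $U'=\bigoplus_{j=1}^mHv_j$ be free $H$-modules. For a symmetric matrix $h=(h_{lj})\in M_m(H)$, put
\[
w(h)=\sum_{i,j,l}h_{lj}\cdot(u_i\otimes s_{il}v_j)\in U\otimes U'.
\]
These elements form an $H$-submodule $W$. So $A=T(U\oplus U')/(W)$ is an $H$-module algebra.

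In $A\#R$, let $u=\sum_iu_iy_i$ and $v=\sum_jv_jy_j$. Then
\[
uv=\sum_{i,j,l}u_i\,(s_{il}v_j)\,y_ly_j.
\]
The coefficient of each monomial of $R$ in this sum is $w(h)$ for a symmetric matrix $h$ with entries $0$ and $1$. Hence $uv=0$, and so $(vu)^2=0$. The coefficient of $y_1^2$ in $vu$ is $\sum_iv_i\otimes s_{i1}u_1$. It lies in $U'\otimes U$, which embeds in $A$, and it is nonzero because $\varepsilon(s_{11})=1$. Thus $vu\ne0$.

It remains to check the hypothesis of Lemma \ref{domain}. Suppose that
\[
0\ne w(h)=\Big(\sum_ia_iu_i\Big)\otimes\Big(\sum_jb_jv_j\Big)
\]
with $a_i,b_j\in H$. This means that
\begin{equation}\label{rankone}
\sum_l\Delta(h_{lj})(1\otimes s_{il})=a_i\otimes b_j\qquad\text{for all }i,j.
\end{equation}
Put $\beta_j=\varepsilon(b_j)$. Applying $1\otimes\varepsilon$ gives $h_{ij}=a_i\beta_j$. Since $h$ is nonzero and symmetric, we have $\beta\ne0$ and $a_i=\beta_ia$ for some nonzero $a\in H$. Choose $j$ with $\beta_j\ne0$. Then \eqref{rankone} becomes
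\[
\beta_j\,\Delta(a)\Big(1\otimes\sum_ls_{il}\beta_l\Big)=\beta_i\,a\otimes b_j.
\]

Let $\gamma\in\K^m$ satisfy $\sum_i\gamma_i\beta_i=0$, and put $z=\sum_{i,l}\gamma_is_{il}\beta_l$. The last equation gives $\Delta(a)(1\otimes z)=0$. The map $x\otimes x'\mapsto\Delta(x)(1\otimes x')$ is a bijection of $H\otimes H$, with inverse $x\otimes x'\mapsto\sum x_{(1)}\otimes S(x_{(2)})x'$. Hence $z=0$. As this holds for every such $\gamma$, the hyperplane
\[
\Big\{\sum_i\gamma_iy_i:\sum_i\gamma_i\beta_i=0\Big\}
\]
is a subcomodule of $R_1$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
(1)$\Rightarrow$(2). After a linear change of variables, $(s_{ij})$ is lower triangular. Then each $s_{ii}$ is grouplike, and hence invertible. The subalgebra $B^{(i)}=A\#\K[y_1,\dots,y_i]$ is a free left $B^{(i-1)}$-module on the powers of $y_i$. Moreover, $y_i$ commutes with the earlier variables, and $y_ia\in(s_{ii}\cdot a)y_i+B^{(i-1)}$ for $a\in A$. So $B^{(i)}$ is an Ore extension of $B^{(i-1)}$, with twisting automorphism $ar\mapsto(s_{ii}\cdot a)r$. This is the argument of \cite{CLM,LWZ}.

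(2)$\Rightarrow$(3). Such Ore extensions preserve domains.

(3)$\Rightarrow$(1). Starting from $R_1$, pass to a subcomodule of codimension one for as long as possible. If we reach zero, then (1) holds. Otherwise we reach a nonzero subcomodule $V'$ with no subcomodule of codimension one. Let $R'$ be the polynomial subalgebra generated by $V'$. Proposition \ref{universal} gives a domain $A$ for which the subalgebra $A\#R'$ of $A\#R$ has zero divisors, contrary to (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
(1) Apply Proposition \ref{prime} to $\gr B$.

(2) Put $\widetilde B=\mathcal C^{-1}B$. By Lemma \ref{local}, Lemma \ref{noeth} and Proposition \ref{semiprime}, $\widetilde B$ is semiprime and left noetherian. Let $Q$ be its semisimple left quotient ring. Any $q\in Q$ has the form $x^{-1}x'$ with $x,x'\in\widetilde B$. Choose $c\in\mathcal C$ with $cx,cx'\in B$. Then $q=(cx)^{-1}(cx')$. So $B$ is a left order in $Q$, and Goldie's theorem shows that $B$ is semiprime left Goldie \cite[2.3.6, 3.1.4]{MR}.

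(3) Here $D$ is a division ring, so $\widetilde B$ is a domain by Lemmas \ref{local} and \ref{noeth}. Its subring $B$ is a left Goldie domain by (2), and hence a left Ore domain.

(4) Choose a finite subgroup $\Gamma\subset GL_2(\K)$ with no invariant line. The dihedral group of order $8$ will do if $\Char\K\ne2$, and $S_3$ will do if $\Char\K\ne3$. Let $H$ be the algebra of functions on $\Gamma$, and let $s_{ij}(g)=g_{ij}$. As $H$ is commutative, this matrix makes $\K[y_1,y_2]$ a comodule algebra. Now apply Proposition \ref{universal} and Subsection \ref{Hopf}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:1}]
Parts (1) and (2) follow from Theorem \ref{Thm:1} by induction. A domain of finite Gelfand--Kirillov dimension is an Ore domain \cite[8.1.21]{MR}. So in (3) the algebra $B$ is a domain by Theorem \ref{Thm:1}(3). It is regular because connected graded double Ore extensions preserve Artin--Schelter regularity \cite[Theorem 0.2]{ZZ1}.
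\end{proof}

\section{Examples}
We give the counterexample of Theorem \ref{Thm:1}(4) by generators and relations. We then describe a feature of Theorem \ref{Thm:1}(2) that does not occur for Ore extensions.

\subsection{A graded domain whose extension is not reduced}
Let $\Gamma\subset GL_2(\K)$ be finite with no invariant line. Take generators $u_{i,g}$ and $v_{i,g}$ for $i=1,2$ and $g\in\Gamma$, and put
\[
z_{lj}(g)=\sum_{f\in\Gamma}\sum_{i=1}^2f_{il}\,u_{i,gf^{-1}}\,v_{j,f}.
\]
Let $A(\Gamma)$ be the algebra on these generators with the relations
\[
z_{11}(g)=z_{22}(g)=z_{12}(g)+z_{21}(g)=0\qquad(g\in\Gamma).
\]
Grade it by $\Gamma$, placing $u_{i,g}$ and $v_{i,g}$ in degree $g$. For $a$ of degree $g$, set $\sigma_{ij}(a)=g_{ij}\,a$.

\begin{proposition}
The algebra $A(\Gamma)$ is a domain. The relations
\[
y_2y_1=y_1y_2,\qquad y_ia=\sigma_{i1}(a)y_1+\sigma_{i2}(a)y_2
\]
define a double Ore extension $B$ of $A(\Gamma)$ that is prime but not reduced. Explicitly, the elements
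\[
u=\sum_{i,g}u_{i,g}\,y_i,\qquad v=\sum_{j,g}v_{j,g}\,y_j
\]
satisfy $uv=0$ and $vu\ne0$.
\end{proposition}
\begin{proof}
Let $H$ be the algebra of functions on $\Gamma$, and let $e_g\in H$ be the characteristic function of $g$. Then $A(\Gamma)$ is the algebra of Proposition \ref{universal}, with $u_{i,g}=e_gu_i$ and $v_{j,g}=e_gv_j$. Primeness follows from Theorem \ref{Thm:1}(1).
\end{proof}

For $\Gamma=S_3$, the algebra $A(\Gamma)$ has $24$ generators and $18$ quadratic relations.

\subsection{The uniform dimension can change}
An Ore extension of a semiprime left Goldie ring, with bijective twisting endomorphism, has the same uniform dimension as its coefficient ring \cite{Ma}. This fails for double Ore extensions.

Let $\K=\mathbb C$, and let $\Gamma\subset SL_2(\mathbb C)$ be the quaternion group of order $8$. The skew group algebra $B=\mathbb C[y_1,y_2]\rtimes\Gamma$ is a double Ore extension of
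\[
A=\mathbb C\Gamma\cong\mathbb C^4\times M_2(\mathbb C),
\]
which has uniform dimension $6$. The quotient ring of $B$ is
\[
\mathbb C(y_1,y_2)\rtimes\Gamma\cong M_8\big(\mathbb C(y_1,y_2)^\Gamma\big),
\]
so $B$ has uniform dimension $8$. In particular, $B\otimes_AY$ need not be uniform when $Y$ is simple. This is why Lemma \ref{essential} passes to a submodule on which $\rho$ is minimal.

\end{document}
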